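\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fx}{\widehat x}
\newcommand{\fy}{\widehat y}
\newcommand{\fxi}{\widehat\xi}
\newcommand{\sE}{\mathsf E}
\newcommand{\se}{\mathsf e}
\newcommand{\tG}{\widetilde G}
\newcommand{\TS}{\widetilde{\operatorname{Symp}}}
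\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title[Modules with coisotropic support]{Modules over deformation quantization algebras with coisotropic support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper is concerned with modules over a deformation quantization that are supported on a coisotropic submanifold. Its starting point is the main theorem of Nest and Tsygan \cite{NT}. The oscillatory integrals of Maslov and H\"ormander attach to a Lagrangian submanifold $L$ of $T^*X$ a module over the deformed algebra of functions. That theorem identifies this module with a standard one, made from a Fedosov connection and from half-densities on $L$, twisted by the flat bundle of the Maslov class and of the Liouville form. We extend this description to any symplectic manifold, any star product, any rank and any coisotropic support. We also determine the codimensions in which modules of this kind always exist.

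Let $C$ be a coisotropic submanifold of codimension $k$ in a symplectic manifold of dimension $2n$, and let $\bbA$ be a deformation quantization with Fedosov curvature $\theta$. By a module along $C$ we mean a flat deformation of a vector bundle on $C$ to a sheaf of $\bbA$-modules. There are two questions to ask.

The first is how to describe all such modules. We prove that their category is equivalent to a category of matrix-valued Fedosov connections, transverse to the characteristic foliation of $C$, with curvature $\theta|_C$ (Theorem \ref{thm:main}). For a Lagrangian submanifold of $T^*X$ these connections are just local systems, and computing the local system of the oscillatory module gives back the theorem of \cite{NT} (Theorem \ref{thm:lagr}).

The second question is whether there are any such modules. Let us say that a module is of Maslov type if its leading term comes from a connection on a vector bundle over $C$, as it always does in the Lagrangian case. The answer (Theorem \ref{thm:range}) is that {\em every coisotropic submanifold of codimension $k$ carries a nonzero module of Maslov type, for some star product, if and only if $k=0$, $1$ or $n$}. For $3\le k\le n-1$ much more is true: {\em every symplectic manifold of dimension $2n$ contains a coisotropic submanifold of codimension $k$ that carries no nonzero module at all, of any rank, over any deformation quantization of any of its neighborhoods}. In particular, its vanishing ideal is not a left ideal for any star product.

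Let us compare this with earlier work. For Lagrangian $C$ the classification is known: see Bordemann \cite{Bo} for rank one in the smooth case, and \cite{DS}, \cite{BGKP}, \cite{BC} for the complex analytic and algebraic cases. For complex involutive submanifolds, D'Agnolo and Polesello \cite{DP} identified the simple modules over the canonical WKB stack with a twist of the WKB stack of the leaf space. Theorem \ref{thm:main} is a smooth counterpart of their result, valid for every characteristic class, and we do not claim the idea of passing to the leaf space. Fedosov connections transverse to a foliation, and their obstruction theory, appear in \cite{NT1} and \cite{LYY}.

On the existence question the strongest results known to us are those of \cite{Bo}. For suitable characteristic classes, a module exists if the leaf space is a manifold or if the Atiyah--Molino class of the foliation vanishes. Bordemann also found a necessary condition of order three, and doubted that a choice of the star product could always satisfy it. Hypersurfaces were treated by Gl\"o\ss ner \cite{Gl}. Baranovsky \cite{Ba} obtained necessary conditions on Chern classes. Willwacher \cite{Wi} found a zero of a Poisson structure that cannot be quantized, for a restricted class of star products. We know of no earlier symplectic example that excludes all star products, even in rank one.

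The paper is arranged as follows. Sections 2--4 contain the classification. To exclude all star products and all bundles at once, we do not compute an obstruction of a fixed order. We use instead the fact that a module lifts the holonomy of a leaf to automorphisms of a matrix algebra over the Weyl algebra. In Section 5 we exhibit a countable group of formal symplectomorphisms that has no such lifting, whatever the size of the matrices. This is a relative of the Groenewold--van Hove theorem (cf.\ \cite{Go}). In Section 6 we realize this group on a leaf with free fundamental group. Its relations are imposed by vanishing cycles, that is, by loops that become contractible on nearby leaves.

Two things are left open. In codimension two we exclude only the modules of Maslov type. Also, our examples are noncompact, locally closed submanifolds, and we do not decide whether compact ones exist.

\section{Preliminaries from deformation quantization}

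\subsection{}
Our formal parameter is $\nu=\hbar/i$. On $\bbR^{2n}$ we put $\omega=d\xi\wedge dx$, $\Pi=\partial_\xi\otimes\partial_x-\partial_x\otimes\partial_\xi$ and $\{f,g\}=\Pi(f,g)$. The Moyal product is $f*g=\sum_j(\nu/2)^j\,\Pi^j(f,g)/j!$. Thus
\begin{equation}\label{eq:moyal}
[f,g]=\nu\{f,g\}+\frac{\nu^3}{24}\Pi^3(f,g)+O(\nu^5).
\end{equation}
For a real vector space or vector bundle $N$, let $\cO(N)$ be the algebra of complex formal power series on $N$, and let $\fm$ be its maximal ideal. If $N$ is symplectic, $W(N)$ is $\cO(N)[[\nu]]$ with the Moyal product. We use {\em order} for the polynomial degree, and {\em degree} for the grading in which linear functions have degree $1$ and $\nu$ has degree $2$. The symbol $F^j$ denotes terms of degree at least $j$.

We shall often deal with $\nu$-adically complete modules without $\nu$-torsion. A map of such modules that is bijective modulo $\nu$ is bijective. If a complex of such modules has no cohomology in positive degrees modulo $\nu$, then every zero-cocycle modulo $\nu$ lifts to a zero-cocycle. Both facts follow by successive approximation, and we use them without comment.

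\subsection{Fedosov connections}
Let $(M,\omega)$ be a symplectic manifold of dimension $2n$ and let $W=W(TM)$. Hats denote fiber coordinates, and $\delta=\sum dy^i\,\partial/\partial\fy^i$ is the Koszul differential. A {\em Fedosov connection} (a lifted one, in the terminology of \cite{NT}) is an expression
$$\nabla=\partial+A,\qquad A=\nu^{-1}a+b,\qquad a=a_1+a_3+a_4+\cdots .$$
Here $\partial$ is a symplectic connection on $TM$, $a_j$ is a real one-form with values in homogeneous polynomials of order $j$, $\{a_1,\cdot\}=-\delta$, and $b\in\Omega^1(M,W)$. The curvature
$$\theta=\nu^{-1}R+\partial A+\tfrac12[A,A]$$
is required to be a scalar form, $R$ being the quadratic Hamiltonian of the curvature of $\partial$. Then $\partial$ is torsion-free and $\theta=\omega/\nu+O(1)$ is closed. On $W$ the connection acts by $\partial+\ad A$. We need the following standard facts \cite{Fe}, \cite{De}, \cite[Theorem 4.2.1]{NT}.

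\begin{enumerate}
\item The horizontal sections of $W$, identified with their values at $\fy=0$, form a deformation quantization $\bbA$. The complex $\Omega^\bullet(M,W)$ has no cohomology in positive degrees.
\item Every deformation quantization arises in this way, and its isomorphism class is determined by $[\theta]$. On a contractible Darboux chart it is isomorphic to the Moyal algebra.
\item The $\bbC[[\nu]]$-linear derivations of $\bbA$ are locally of the form $\nu^{-1}\ad f$. Every symplectic vector field lifts to such a derivation.
\item There is a Fedosov connection with $\theta=\omega/\nu$ for which $\nu A$ is even in $\nu$.
\end{enumerate}

Modulo $\nu$ we get the flat connection $\partial+\{a,\cdot\}$ on $\cO(TM)$. Let $\tau(f)$ be its horizontal section with constant term $f$. The map $\tau$ is a homomorphism of Poisson algebras, and the linear and quadratic terms of $\tau(f)$ are $df$ and half the covariant Hessian of $f$.

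For a real section $h$ of $\fm^3$, conjugation by $\exp(h/\nu)$ takes $\nabla$ to a Fedosov connection with the same curvature; the quadratic part of the new $a$ is absorbed into $\partial$. It replaces $\tau$ by $e^{\{h,\cdot\}}\tau$. We use it to identify the two algebras of horizontal sections.

\subsection{Koszul complexes}
Let $\cF$ be a foliation of a manifold $C$, with normal bundle $N=TC/T\cF$. We write $\Omega^\bullet_\cF$ for forms along the leaves, and $\delta$ for the Koszul differential defined by the map $TC\to N$.

\begin{lemma}\label{lemma:koszul}
Let $E$ be a vector bundle on $C$, and let $D=-\delta+D'$ be a flat connection on $\cO(N)\otimes E$ such that $D'$ does not lower the order. Then $D$ induces a flat connection on $E$ along the leaves. For every open $U$, the projection
$\Omega^\bullet(U,\cO(N)\otimes E)\to\Omega^\bullet_\cF(U,E)$
is a quasi-isomorphism.
\end{lemma}

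\pf The kernel $J$ of the projection is generated by the $\fy^i$ and the $dy^i$, so it is stable under $\delta$ and $D'$. A splitting $TC=T\cF\oplus N$ gives the usual Koszul homotopy $\eta$. It raises the order by one, and $\delta\eta+\eta\delta=1$ on $J$. The null-homotopic chain map $-(D\eta+\eta D)=1-(D'\eta+\eta D')$ is therefore invertible on $J$. Hence $J$ is acyclic.\qed

\section{Fedosov connections and coisotropic submanifolds}

\subsection{Adapted connections}
Let $C\subset M$ be a coisotropic submanifold of codimension $k$, and put $m=n-k$. Shrinking $M$, we assume that $C$ is closed in $M$. Let $\cF$ be the characteristic foliation. Its normal bundle $N$ is symplectic of rank $2m$. A {\em box} is a Darboux chart $(x,\xi,y)\in\bbR^k\times\bbR^k\times\bbR^{2m}$ which is a product of intervals and in which $C=\{\xi=0\}$. Every point of $C$ lies in a box.

\begin{definition}
An {\em $\bbA$-module along $C$} is a sheaf $V$ of left $\bbA$-modules, without $\nu$-torsion and with $V=\varprojlim V/\nu^jV$, such that the $C^\infty_M$-module $V/\nu V$ is the sheaf of sections of a complex vector bundle of finite rank on $C$.
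\end{definition}

Let $T_C^\perp$ be the conormal bundle, and let $I\subset\cO(TM)|_C$ be the ideal it generates. We use local symplectic frames $\fx^i,\fxi_i,\fy$ in which the $\fxi_i$ span $T_C^\perp$. Then
$$\cO(TM)|_C/I=\cO(TC)=\bbC[[\fx,\fy]]\supset\bbC[[\fy]]=\cO(N).$$
Call $\nabla$ {\em adapted} to $C$ if $I$ is generated by the sections $\tau(f)|_C$ with $f|_C=0$.

\begin{lemma}\label{lemma:adapt}
Every Fedosov connection becomes adapted after conjugation by some $\exp(h/\nu)$, where $h$ is a real section of $\fm^3$.
\end{lemma}

\pf Let $J$ be the ideal generated by these $\tau(f)|_C$. It is closed under the Poisson bracket. Suppose that it has generators $\fxi_i+h_i(\fx,\fy)$ modulo $\fm^{j+1}$, where the $h_i$ are homogeneous of order $j\ge2$. The $h_i$ define a global section of $\Hom(T_C^\perp,S^jT^*C)$. Taking brackets of the generators gives $\partial h_l/\partial\fx^i=\partial h_i/\partial\fx^l$. By the formal Poincar\'e lemma and a partition of unity, $h_i=\partial h'/\partial\fx^i$ for a global section $h'$ of $S^{j+1}T^*C$. Lift $h'$ to $S^{j+1}T^*M$ and extend it to $M$. Then $e^{\{h',\cdot\}}J$ has generators $\fxi_i$ modulo $\fm^{j+1}$. The product of these transformations over all $j$ converges to a transformation $e^{\{h,\cdot\}}$ that takes $J$ to $I$.\qed

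\subsection{Transverse modules}
From now on $\nabla$ is adapted, and all forms are pulled back to $C$. The connection $\partial+\{a,\cdot\}$ preserves $I$, because $I$ has horizontal generators. Since $I$ is graded, $\partial$ and $\{a,\cdot\}$ preserve it separately. Hence $\partial$ induces a symplectic connection $\bar\partial$ on $N$, and $\bar a=a\bmod I$ takes values in $\cO(N)$. On $W(N)$ put $\bar\nabla=\bar\partial+\nu^{-1}\ad\bar a$. Reducing the identity $R+\partial a+\frac12\{a,a\}=\omega$ modulo $I$ and using \eqref{eq:moyal}, we find
\begin{equation}\label{eq:Theta}
\Theta:=\frac{\bar R+\bar\partial\bar a}{\nu}+\frac{[\bar a,\bar a]}{2\nu^2}=\frac{\omega|_C}{\nu}+O(\nu).
\end{equation}
We have $\bar\nabla^2=\ad\Theta$. So $\bar\nabla$ is flat modulo $\nu$, though in general it is not flat.

\begin{definition}
A {\em transverse module} is a smooth bundle $\cP$ on $C$ of free left $W(N)$-modules of finite rank, with a connection $D$ such that
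$$D(wv)=\bar\nabla(w)\,v+w\,Dv,\qquad D^2v=(\Theta-\theta|_C)\,v .$$
Morphisms are the horizontal $W(N)$-linear maps.
\end{definition}

Put $E=\cP/F^1\cP$. A splitting of $\cP\to E$ identifies $\cP$ with $W(N)\otimes E$. In a local frame of $E$, sections are rows and $Dv=\bar\nabla v-v*B$, where $B$ is a one-form with values in $\Mat_r(W(N))$. The curvature condition reads
\begin{equation}\label{eq:MC}
\Theta+\bar\nabla B+B*B=\theta|_C .
\end{equation}
Thus a transverse module is a matrix-valued transverse Fedosov connection with curvature $\theta|_C$. For two transverse modules, the bundle $\Hom_{W(N)}(\cP,\cP')$ has a flat connection, and its reduction modulo $\nu$ satisfies the hypotheses of Lemma \ref{lemma:koszul}.

\begin{lemma}\label{lemma:local}
1) If $H^2(\Omega^\bullet_\cF(U))=0$, there is a transverse module $\cP_0=W(N)$ of rank one over $U$. If moreover $\theta=\omega/\nu$, one can take $B=O(\nu)$.

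2) Over a box, every transverse module is isomorphic to $\cP_0^r$. Taking constant terms identifies $\End(\cP_0)/\nu$ with the functions that are constant along the leaves.
\end{lemma}

\pf 1) Start with $B=0$. Suppose that the difference of the two sides of \eqref{eq:MC} is $\nu^jK+O(\nu^{j+1})$. By \eqref{eq:Theta}, initially $j\ge0$, and $j\ge1$ if $\theta=\omega/\nu$. In rank one all commutators are $O(\nu)$, so the Bianchi identity gives $\bar\nabla K\equiv0$ modulo $\nu$. By Lemma \ref{lemma:koszul}, $K\equiv-\bar\nabla B_j$ for some $B_j$. Replacing $B$ by $B+\nu^jB_j$ increases $j$.

2) Over a box, a bundle with a flat connection along the leaves has a horizontal frame and no higher leafwise cohomology. By Lemma \ref{lemma:koszul}, horizontal sections of $\Hom(E_0,E)$ along the leaves therefore lift to morphisms $\cP_0\to\cP$. A horizontal frame lifts to an isomorphism $\cP_0^r\to\cP$. The case $\cP=\cP_0$ gives the last statement.\qed

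\subsection{The coisotropic jet bundle}
Let $\Delta=|\Lambda^kT^*\cF|^{1/2}$ be the bundle of half-densities along the leaves. Put
$$\cK=\bigl(W|_C\big/W|_C*T_C^\perp\bigr)\otimes\Delta .$$
Locally $\cK=\bbC[[\fx,\fy,\nu]]$, with $\fxi_i$ acting by $\nu\,\partial/\partial\fx^i$. The centralizer of $T_C^\perp$ in $W|_C$ acts on $\cK$ from the right through its quotient $W(N)$. So $\cK$ is a $W$--$W(N)$-bimodule, and $\cK/\nu\cK=\cO(TC)\otimes\Delta$.

\begin{lemma}\label{lemma:K}
The formula $\nabla_\cK u=\partial u+Au-u\,\nu^{-1}\bar a$ defines a connection on $\cK$. It is compatible with $\nabla$ on the left and with $\bar\nabla$ on the right, and
$$\nabla_\cK^2u=\theta u-u\,\Theta .$$
\end{lemma}

\pf We have $au-u\bar a\in\nu\cK$, so the formula makes sense. The compatibilities are immediate. For the last statement it suffices to show that $\partial^2u=\nu^{-1}(Ru-u\bar R)$.

A quadratic Hamiltonian preserving $I$ has the form
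$$q=\bar q(\fy)+\sum q_{ij}\fx^i\fxi_j+(\text{terms in }\fy\fxi\text{ and }\fxi\fxi).$$
Put $\tr q=\sum q_{ii}$. Since $\fx^i\fxi_j=\fx^i*\fxi_j+\frac\nu2\delta^i_j$, we have
\begin{equation}\label{eq:trace}
q\equiv\bar q+\tfrac\nu2\tr q \pmod{W*T_C^\perp}.
\end{equation}
So $\nu^{-1}\ad q$ acts on $W/W*T_C^\perp$ by $u\mapsto\nu^{-1}(qu-u\bar q)-\frac12(\tr q)u$. It acts on $\Delta$ by $\frac12\tr q$. The two traces cancel, and it remains to take $q=R$.\qed

\medskip
For a transverse module $\cP$, the {\em jet bundle} $\cK\otimes_{W(N)}\cP$ has the connection induced by $\nabla_\cK$ and $D$. Its curvature is $(\theta-\Theta)+(\Theta-\theta)=0$. Let $V(\cP)$ be its sheaf of horizontal sections. This is a sheaf of $\bbA$-modules supported on $C$.

Modulo $\nu$ the jet bundle is $\cO(TC)\otimes E\otimes\Delta$, and Lemma \ref{lemma:koszul} applies to it for the foliation of $C$ by points. Consequently $V(\cP)$ is a module along $C$, and
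\begin{equation}\label{eq:symbol}
V(\cP)/\nu V(\cP)=E\otimes\Delta .
\end{equation}

\section{The main statement}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $\bbA$ be any deformation quantization of a symplectic manifold, and let $C$ be any coisotropic submanifold. Represent $\bbA$ by a Fedosov connection adapted to $C$. Then $\cP\mapsto V(\cP)$ is an equivalence from the category of transverse modules to the category of $\bbA$-modules along $C$.

In particular, a bundle $E\otimes\Delta$ on $C$ can be deformed to an $\bbA$-module if and only if $W(N)\otimes E$ admits a connection satisfying \eqref{eq:MC}.
\end{thm}

\pf Objects and morphisms of both categories can be glued, and the functor commutes with restriction. So we may work in a box $U$ and identify $\bbA|_U$ with the Moyal algebra.

Let $V$ be a module along $C$ of rank $r$. Partitions of unity show that sheaves of $\bbA$-modules have no higher cohomology. Hence $V(U)$ is complete and $V(U)/\nu=(V/\nu V)(U)$. Since $\xi_iV\subset\nu V$, the operators $\xi_i/\nu$ act on $V$. They commute with each other and satisfy $[\xi_i/\nu,f]=\partial f/\partial x^i$. On $V/\nu V$ they therefore define a flat connection along the leaves. Their Koszul complex on $V(U)$ reduces modulo $\nu$ to the leafwise de Rham complex, which has no higher cohomology. So a horizontal frame of $V/\nu V$ lifts to sections $v_1,\ldots,v_r$ annihilated by all the $\xi_i$.

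Let $\bbA'\subset\bbA$ consist of the series independent of $\xi$. The map $(f_j)\mapsto\sum f_jv_j$ from $(\bbA')^r$ to $V$ is bijective, because it is bijective modulo $\nu$. Applying Hadamard's lemma at each order in $\nu$ gives $\bbA=\bbA'+\sum\bbA*\xi_i$. It follows that
$$V\cong\Bigl(\bbA\big/\sum\bbA*\xi_i\Bigr)^r .$$
In particular $V\cong V_0^r$, where $V_0=V(\cP_0)$.

By Lemma \ref{lemma:local}, it remains to prove that $\End(\cP_0)\to\End_\bbA(V_0)$ is bijective. The quotient $\End_\bbA(V_0)/\nu$ embeds into $\End(V_0/\nu V_0)=C^\infty(U\cap C)$. Its image commutes with the $\xi_i/\nu$, so it consists of functions constant along the leaves. By Lemma \ref{lemma:local}, $\End(\cP_0)/\nu$ maps bijectively onto the space of all such functions. Thus our map is bijective modulo $\nu$, and hence bijective.\qed

\subsection{The case of Lagrangian analysis}
If $C=L$ is Lagrangian, then $N=0$ and $\Theta=0$. A transverse module is then a bundle of free $\bbC[[\nu]]$-modules with a connection of curvature $-\theta|_L$. For $\theta=\omega/\nu$ it is a local system $\cE$, and $V(\cE)=V^0_L\otimes\cE$, where $V_L^0=V(\bbC[[\nu]])$. Let us find the local system that corresponds to oscillatory integrals.

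Let $M=T^*X$ and $\alpha=\xi\,dx$. We use the following facts (\cite{H}, \cite{Du}, \cite[Sections 4.9, 5, 6]{NT}).

(a) The Weyl calculus on half-densities gives a deformation quantization $\bbA_{T^*X}$ of class $[\omega/\nu]$. Its product is $fg+\frac\nu2\{f,g\}+\nu^2C_2(f,g)+\cdots$ with $C_2$ symmetric. The operator $\sE=\nu\partial_\nu+\xi\partial_\xi$ is a derivation of it.

(b) A local phase function of $L$ restricts to a primitive $\varphi_\beta$ of $\alpha|_L$. The formal oscillatory integrals with this phase form a module $V_\beta$. The transition maps have the form $e^{(\varphi_\beta-\varphi_\gamma)/\nu}g_{\beta\gamma}$. The $g_{\beta\gamma}$ alone glue the $V_\beta$ into a module $V_L'$ along $L$ that deforms $\cM\otimes\Delta$, where $\cM$ is the flat Maslov bundle. The module $V_L$ of \cite{NT} is obtained from $V'_L$ by extending scalars and restoring the exponential factors.

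(c) If $f\in C^\infty(T^*X)$ vanishes on $L$, then $f/\nu$ acts on $\cM\otimes\Delta$ by the Lie derivative along $X_f=\{f,\cdot\}$. This is the transport equation.

(d) Applying $\nu\partial_\nu$ under the integral sign gives operators $\sE_\beta$ on $V_\beta[\nu^{-1}]$ with $\sE_\beta(fv)=\sE(f)v+f\,\sE_\beta v$. They commute with the transition maps. On $V'_L$ they therefore differ by constant multiples of $1/\nu$.

The next statement is the main theorem of \cite{NT} in its Fedosov form (Theorem 8.2.2 there). We deduce it from Theorem \ref{thm:main}. The use of $\nu\partial_\nu$ to make such objects rigid is borrowed from \cite{De} and \cite{DK}.

\begin{thm}\label{thm:lagr}
The algebra $\bbA_{T^*X}$ can be identified with the algebra of a Fedosov connection of curvature $\omega/\nu$ in such a way that, for every Lagrangian $L$, after adapting the connection by Lemma \ref{lemma:adapt}, one has $V'_L\cong V^0_L\otimes\cM$. Hence $V_L$ is $V_L^0$ twisted by the Maslov class and by $e^{\alpha/\nu}$.
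\end{thm}

\pf Choose $\nabla$ with $\theta=\omega/\nu$ and with $\nu A$ even in $\nu$. Its product also has the form stated in (a). Comparing products and commutators shows that, in an isomorphism $1+\nu T_1+\cdots$ between the two algebras, $T_1$ is a symplectic vector field. Composing with an automorphism, we may assume $T_1=0$. Adapting $\nabla$ preserves evenness. So a function $f$ corresponds to a horizontal section $\tau(f)+O(\nu^2)$. By Theorem \ref{thm:main}, $V'_L=V(\cE_L)$ for a local system $\cE_L$ of rank one.

We first compute $\cE_L$ modulo $\nu$. Let $f|_L=0$, and let $\ell$ and $q$ be the linear and quadratic terms of $\tau(f)$. Let $u=u_0+u_1+\cdots$ be a horizontal section of the jet bundle, expanded by degree. The degree zero part of $\nu^{-1}\tau(f)u$ is $\nu^{-1}(\ell u_1+qu_0)$. Horizontality gives $\delta u_1=\partial u_0$, where $\partial$ includes the connection of $\cE_L/\nu$. So the first term is $\partial_{X_f}u_0$. By \eqref{eq:trace} the second term is $\frac12(\tr q)u_0$, and $\tr q$ is the covariant divergence of $X_f|_L$. Since $\partial$ is torsion-free, the sum is the Lie derivative on $(\cE_L/\nu)\otimes\Delta$. The fields $X_f$ span $TL$, so (c) shows that $\cE_L/\nu\cong\cM$ as flat bundles.

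Now let $\se$ be half the degree operator, a derivation of $W$ with $\se(\nu)=\nu$. We have $\nabla(\se A)=\se\theta=-\omega/\nu$. Hence $\se A+\alpha/\nu=\nabla Q$ for a section $Q$ of $\nu^{-1}W$, that is,
$$[\nabla,\se+Q]=\alpha/\nu .$$
Therefore $\sE'=\se+\ad Q$ is a derivation of $\bbA$. When $\nabla$ is adapted, conjugation takes $\se+Q$ to an operator of the same form. On $V_L^0[\nu^{-1}]$ the local operators $\sE'_\beta=\se+Q-\varphi_\beta/\nu$ are then compatible with $\sE'$, and they differ by constant multiples of $1/\nu$.

The derivation $\sE-\sE'$ is $\bbC[[\nu]]$-linear, so locally it equals $\ad h_\beta$ with $h_\beta\in\nu^{-1}\bbA$. The scalars $h_\beta-h_\gamma$ define a class $\kappa\in H^1(T^*X,\nu^{-1}\bbC[[\nu]])$ which does not depend on $L$. Choose local isomorphisms $\iota_\beta:V_L^0\to V'_L$, and write $\iota_\gamma=t_{\beta\gamma}\iota_\beta$. The map $\sE_\beta\iota_\beta-\iota_\beta(\sE'_\beta+h_\beta)$ is $\bbA$-linear. By Theorem \ref{thm:main} it equals $s_\beta\iota_\beta$ for a constant $s_\beta\in\bbC((\nu))$. On overlaps,
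$$s_\gamma-s_\beta=\nu\partial_\nu\log t_{\beta\gamma}+h_\beta-h_\gamma+\mathrm{const}/\nu .$$
Taking the positive powers of $\nu$, we see that the class of $\nu\partial_\nu\log t_{\beta\gamma}$ is the restriction of a class on $T^*X$ determined by $\kappa$.

Thus $\cE_L=\cM\otimes\mathcal L|_L$, where $\mathcal L$ is a local system on $T^*X$ with monodromy in $1+\nu\bbC[[\nu]]$, the same for all $L$. Adding to $A$ a closed scalar form in $\nu\Omega^1[[\nu]]$ changes neither $\bbA$ nor $\theta$, and twists every $V_L^0$ by the corresponding local system. We choose this form so as to absorb $\mathcal L$.\qed

\subsection{Existence of modules}

\begin{definition}
A module along $C$ is {\em of Maslov type} if, for some adapted Fedosov connection, it is isomorphic to $V(\cP)$ with $\cP=W(N)\otimes E$ and
$$D\equiv\bar\nabla\otimes1+1\otimes\nabla^E \pmod\nu$$
for a connection $\nabla^E$ on $E$. In other words, $B\bmod\nu$ does not depend on $\fy$.
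\end{definition}

Every module along a Lagrangian submanifold is of Maslov type.

\begin{thm}\label{thm:range}
1) Let $k\in\{0,1,n\}$ and $\theta=\omega/\nu$. For every coisotropic $C$ of codimension $k$ and every flat bundle $E$ on $C$, there is a module of Maslov type that deforms $E\otimes\Delta$.

2) Let $3\le k\le n-1$. Every symplectic manifold of dimension $2n$ contains a connected, locally closed coisotropic submanifold $C$ of codimension $k$ such that no deformation quantization of any neighborhood of $C$ has a nonzero module along $C$.

3) Let $n\ge3$, and let $\Sigma$ be a closed oriented surface of genus four. Then $T^*(\Sigma\times\bbR^{n-2})$ contains a connected, locally closed coisotropic submanifold $C$ of codimension two such that no deformation quantization of any neighborhood of $C$ has a nonzero module of Maslov type along $C$.
\end{thm}

For statement 1), take $\cP_0\otimes E$. If $k\le1$, there are no two-forms along the leaves, and $\cP_0$ is given by Lemma \ref{lemma:local}. If $k=n$, take $\cP_0=\bbC[[\nu]]$. The rest of the paper is devoted to statements 2) and 3).

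\section{Liftings of formal symplectomorphisms}

\subsection{}\label{ss:groups}
In this section we drop the hats. For a real series $f\in\fm^3$ in two variables $x,\xi$, write $\exp f$ for the automorphism $e^{\{f,\cdot\}}$. Let
$$\TS=\widetilde{SL}_2(\bbR)\ltimes\exp\fm^3$$
be the universal cover of the group of real formal symplectomorphisms of the plane. For $m\ge1$ it acts on $\cO(\bbR^{2m})$ through the first pair of coordinates.

Fix $r\ge1$, and put
$$\cB=\Mat_r(W(\bbR^{2m})),\qquad \fn=(\nu^{-1}\fm^3+F^1\cB)/\text{scalars},$$
$$\cG=\bigl(Sp(2m,\bbR)\times PGL_r(\bbC)\bigr)\ltimes\exp\fn .$$
In the definition of $\fn$, the ideal $\fm^3$ is that of $\cO(\bbR^{2m})$. The Lie algebra $\fn$ is the product of its finite-dimensional components of positive degree. The group $\cG$ acts faithfully on $\cB$, and therefore acts on the center $\cO(\bbR^{2m})$ of $\cB/\nu\cB$. A {\em lifting} of a homomorphism $\rho:\Gamma\to\TS$ is a homomorphism $s:\Gamma\to\cG$ such that each $s(\gamma)$ acts on this center as $\rho(\gamma)$ does. No continuity is assumed.

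\begin{lemma}\label{lemma:comm}
For $e\ge3$, every element of $\exp\fm^{2e}\subset\TS$ is of the form $[g,\exp x^e]\,[g',\exp\xi^e]$ with $g,g'\in\exp\fm^{e+2}$.
\end{lemma}

\pf Suppose that the required equality holds up to an error whose Hamiltonian has leading term $h$ of order $j\ge2e$. Every monomial of $h$ is divisible by $x^{e-1}$ or by $\xi^{e-1}$. Hence $h=\{h_1,x^e\}+\{h_2,\xi^e\}$ with $h_1,h_2$ of order $j-e+2$. Multiplying $g$ and $g'$ by $\exp h_1$ and $\exp h_2$ removes this leading term. Starting from $g=g'=1$, the process converges.\qed

\medskip
Let $u_+(t)$ and $u_-(t)$ be the one-parameter subgroups of $\widetilde{SL}_2(\bbR)$ covering the upper and lower unipotent matrices. Let $\tG$ be the group generated by the $u_\pm(t)$ with $t\in\bbQ$. Statements of the following kind are due to Steinberg \cite{St}; we include a proof.

\begin{lemma}\label{lemma:alg}
1) Let $\pi:\bbQ\to GL_p(\bbC)$ be a homomorphism such that, for some integer $q\ge2$, each $\pi(t)$ is conjugate to $\pi(qt)$. Then $\pi(t)=e^{tZ}$ with $Z$ nilpotent.

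2) Every finite-dimensional complex representation of $\tG$ comes from an algebraic representation of $SL_2$.
\end{lemma}

\pf 1) The spectrum of $\pi(t)$ is stable under $q$-th powers. So it consists of $l$-th roots of unity, where $l$ depends only on $p$ and $q$. Hence $\pi(t)=\pi(t/l)^l$ is unipotent, and we may take logarithms.

2) The element $u_+(t)u_-(-1/t)u_+(t)$ conjugates $u_+(t')$ to $u_-(-t'/t^2)$. By 1), the $u_\pm(t)$ therefore act as $e^{tZ_\pm}$ with $Z_\pm$ nilpotent. The same relation gives the identity of Laurent polynomials
$$e^{-t^{-1}\ad Z_-}Z_+=-t^{-2}e^{-t\ad Z_+}Z_- .$$
Its coefficients of $t^0$ and $t^{-2}$ say that $Z_+$, $[Z_+,Z_-]$, $Z_-$ is an $\mathfrak{sl}_2$-triple. Integrating this triple gives the required representation.\qed

\subsection{A group without liftings}

\begin{prop}\label{prop:nogo}
There is a countable subgroup $\Gamma\subset\TS$ whose inclusion has no lifting, for any $r\ge1$ and any $m\ge1$.
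\end{prop}

\pf Let $S^d$ be the space of homogeneous polynomials of order $d$ in $x,\xi$. Below, $\lambda$ denotes nonzero rational linear forms and $t$ denotes rational numbers. The powers $\lambda^d$ span the rational polynomials in $S^d$. For $d\ge3$ write $\{x^d,\xi^d\}=\sum t_i\lambda_i^{2d-2}$, and define $z_d$ by
\begin{equation}\label{eq:rel}
[\exp x^d,\exp\xi^d]=z_d\prod_i\exp\bigl(t_i\lambda_i^{2d-2}\bigr).
\end{equation}
By the Campbell--Hausdorff formula, $z_d$ has rational coefficients and lies in $\exp\fm^e$ with $e=3d-4$. Removing finitely many leading terms and then applying Lemma \ref{lemma:comm}, we obtain
\begin{equation}\label{eq:zd}
z_d=\Bigl(\prod\exp t\lambda^j\Bigr)\,[g_d,\exp x^e]\,[g'_d,\exp\xi^e],
\end{equation}
where the product is finite and all $j\ge e$. Let $\Gamma$ be generated by $\tG$, the elements $\exp tx^d$ with $d\ge3$, and all the $g_d,g'_d$. Since $\tG$ is transitive on the forms $\lambda$, the group $\Gamma$ contains every $\exp t\lambda^d$. Suppose that $s$ is a lifting.

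\smallskip
{\em Step 1: linearization.} For $g\in\tG$ we have $s(g)=\exp(n(g))\cdot(g,\pi(g))$, where $\pi(g)\in PGL_r$ and $n(g)\in F^1\cB/\text{scalars}$. The lowest nonzero homogeneous component of $n$ is a one-cocycle with values in a finite-dimensional representation. By Lemma \ref{lemma:alg}, all such representations are completely reducible, so this cocycle is a coboundary. Conjugating $s$ by a convergent product of elements of $\exp F^1\cB$, we may assume that $s(g)=(g,\pi(g))$.

Write $\cB=\prod_pS^p\otimes\cR$, where $\cR=\Mat_r(W(\bbR^{2m-2}))$. The group $SL_2$ acts on $\cR$ through $\pi$ only. Choose an integer $c\ge2$ that bounds the absolute values of its weights on $\Mat_r(\bbC)$, and hence on $\cR$.

\smallskip
{\em Step 2: quantized Hamiltonians.} Let $d>c$, and let $g_0\in\tG$ act by $x\mapsto2x$, $\xi\mapsto\xi/2$. It conjugates $\exp tx^d$ to $\exp 2^dtx^d$. By Lemma \ref{lemma:alg}, the $PGL_r$-component of $s(\exp tx^d)$ is $e^{tZ}$, where $Z$ has weight $d$. Hence $Z=0$, and $s(\exp tx^d)=\exp tQ_d$ for an element $Q_d\in\fn$ of weight $d$.

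The unipotent subgroup fixing $x$ commutes with $\exp x^d$. So $Q_d$ is a highest weight vector. It extends to an equivariant linear map $Q:S^d\to\nu^{-1}\cB$ such that
$$s(\exp t\lambda^d)=\exp tQ(\lambda^d),\qquad Q(f)\in\nu^{-1}f+\cB .$$
By the Clebsch--Gordan formula, $Q(S^d)$ involves only the $S^p$ with $|p-d|\le c$. In particular,
\begin{equation}\label{eq:Qdeg}
Q(S^d)\subset F^{d-c}.
\end{equation}
A monomial $x^i\xi^b$ occurring in $Q(x^d)$ satisfies $|i+b-d|\le c$ and, by weights, $|i-b-d|\le c$. The same argument applies to $Q(\xi^d)$, so
\begin{equation}\label{eq:shape}
Q(x^d)=\sum x^{d+a}\xi^b\,T_{ab},\qquad Q(\xi^d)=\sum x^{b'}\xi^{d+a'}\,T'_{a'b'}.
\end{equation}
Here $|a|,|a'|\le c$ and $0\le b,b'\le c$, and the coefficients lie in $\nu^{-1}\cR$.

\smallskip
{\em Step 3: the commutation relation.} Take $d=20c$. The subgroups $\exp F^j\fn$ are normal in $\cG$. So \eqref{eq:zd} and \eqref{eq:Qdeg} give $s(z_d)\in\exp F^{3d-4-c}\fn$. Apply $s$ to \eqref{eq:rel} and use the Campbell--Hausdorff formula. The higher commutators have degree at least $3(d-c)$ on the left and at least $2(2d-2-c)$ on the right. All three bounds exceed $2d-4$. Therefore
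\begin{equation}\label{eq:dirac}
[Q(x^d),Q(\xi^d)]\equiv Q(\{x^d,\xi^d\})\quad\text{modulo } F^{2d-3}\text{ and scalars.}
\end{equation}

\smallskip
{\em Step 4: comparison of coefficients.} For $p=d+a$ and $p'=d+a'$, the Moyal product $x^p\xi^b*x^{b'}\xi^{p'}$ equals
$$\sum_{i,l}\Bigl(\frac\nu2\Bigr)^{i+l}(-1)^l\,i!\binom bi\binom{b'}i\frac{p!\,p'!}{l!\,(p-l)!\,(p'-l)!}\;x^{p+b'-i-l}\xi^{p'+b-i-l},$$
where $1/q!=0$ for $q<0$. The product in the opposite order is given by the same sum with $(-1)^i$ in place of $(-1)^l$. The monomial $(x\xi)^{d-j}$ occurs only if $a+b'=a'+b$, and then
$$l=j+a+b'-i,\qquad p-l=d-j-(b'-i),\qquad p'-l=d-j-(b-i).$$
Here $-c\le l-j\le2c$ and $0\le b-i,\ b'-i\le c$. So, for fixed $a,b,a',b',i$ and for $0\le j\le d$, the ratio
$$\frac{(j+2c)!\,((d-j)!)^2}{l!\,(p-l)!\,(p'-l)!}$$
is a polynomial in $j$ of degree at most $5c$. For odd $j$ the sign $(-1)^l$ does not depend on $j$. Summing over \eqref{eq:shape}, we find that for odd $j$ the coefficient of $(x\xi)^{d-j}$ in $[Q(x^d),Q(\xi^d)]$ is
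$$\frac{(\nu/2)^j}{(j+2c)!\,((d-j)!)^2}\;\Phi(j).$$
Here $\Phi$ is a polynomial in $j$ of degree at most $5c$, with coefficients in $\cR[\nu^{-1}]$.

The monomial $\nu^j(x\xi)^{d-j}$ has degree $2d$ for every $j$. So the degree $2d-4$ part of \eqref{eq:dirac} involves only the component $\Phi_{-4}$ of $\Phi$ of degree $-4$. The right side of \eqref{eq:dirac} has order at least $2d-2-c$ in $x,\xi$. Hence $\Phi_{-4}(j)=0$ for all odd $j$ with $c+2\le j<d$. There are more than $5c$ such $j$, so $\Phi_{-4}=0$.

Now take $j=1$. The coefficient of $(x\xi)^{d-1}$ on the right side of \eqref{eq:dirac} lies in $-d^2/\nu+\cR$. Its component of degree $-2$ is $-d^2/\nu\ne0$, so $\Phi_{-4}(1)\ne0$. This is a contradiction.\qed

\subsection{A surface group}
Let $\fn'=(\nu^{-1}\fm^3+\nu\cB)/\text{scalars}$. Let $\cG'\subset\cG$ be the subgroup obtained by replacing $\fn$ with $\fn'$.

\begin{prop}\label{prop:surface}
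There is a homomorphism $\rho:\pi_1(\Sigma)\to\exp\fm^3\subset\TS$, with $\Sigma$ of genus four, that has no lifting with values in $\cG'$, for any $r\ge1$ and any $m\ge1$.
\end{prop}

\pf Put $f_1=5x^3$, $g_1=\xi^4$, $f_2=-12x^2\xi$, $g_2=x\xi^3$. Then
$$\sum_i\{f_i,g_i\}=(-60+60)x^2\xi^3=0,\qquad \sum_i\Pi^3(f_i,g_i)=(-720-432)\xi .$$
The first equality shows that $[\exp f_1,\exp g_1][\exp f_2,\exp g_2]\in\exp\fm^6$. By Lemma \ref{lemma:comm}, the inverse of this element is $[g,\exp x^3][g',\exp\xi^3]$ with $g,g'\in\exp\fm^5$. These four commutators define $\rho$.

A lifting to $\cG'$ takes values in $PGL_r\ltimes\exp\fn'$. Reduction modulo $F^4$, followed by the normalized trace, maps this group to the group of the Lie algebra
$$\nu^{-1}(\fm^3/\fm^6)\oplus\nu(\fm/\fm^2).$$
In this Lie algebra the second summand is central and the bracket is given by \eqref{eq:moyal}. So commutators of lifts do not depend on the choice of the lifts. The last two commutators are trivial, since $g$ and $g'$ have degree at least three. The product of the first two is
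$$\exp\Bigl(\frac\nu{24}\sum_i\Pi^3(f_i,g_i)\Bigr)=\exp(-48\,\nu\xi)\ne1 .$$
This contradicts the relation in $\pi_1(\Sigma)$.\qed

\section{Coisotropic submanifolds without modules}

\subsection{Holonomy}
Let $\Lambda$ be a leaf of $\cF$ and let $p\in\Lambda$. Darboux coordinates on a transversal at $p$ give an action of $\pi_1(\Lambda,p)$ on $\cO(\bbR^{2m})$ by holonomy. Call a loop in $\Lambda$ {\em vanishing} if it is a $C^1$ limit of loops each of which lies in a leaf and is contractible in that leaf.

\begin{lemma}\label{lemma:hol}
Suppose that there is a module of rank $r\ge1$ along $C$. Then there is a homomorphism $s:\pi_1(\Lambda,p)\to\cG$ which induces the holonomy on the center of $\cB/\nu\cB$ and is trivial on the conjugacy classes of vanishing loops. If the module is of Maslov type, $s$ can be taken with values in $\cG'$.
\end{lemma}

\pf By Theorem \ref{thm:main}, the module comes from a transverse module $\cP$. The endomorphisms of $\cP$, acting on the right, form a bundle of algebras with fiber $\cB$ and with the flat connection $\bar\nabla+\ad B$. Along the leaves $\bar a_1$ vanishes. So along the leaves the connection form takes values in the Lie algebra of $\cG$, and in that of $\cG'$ if the module is of Maslov type. In particular it preserves the filtration $F$.

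Parallel transport along leafwise paths is therefore defined in each of the finite rank quotients by $F^j$. It depends continuously on the path and is invariant under leafwise homotopy. This gives $s$. Transport around a vanishing loop is a limit of identity maps, so it is the identity.

Modulo $\nu$, the center of our bundle is $\cO(N)$ with the connection $\bar\partial+\{\bar a,\cdot\}$. By Lemma \ref{lemma:koszul}, its horizontal sections correspond to the functions constant along the leaves. This identifies $\cO(N_p)$, as a Poisson algebra, with the Taylor series on the transversal, and it identifies parallel transport with holonomy. In a suitable frame of $N_p$ the identification is $e^{\{h,\cdot\}}$ with $h\in\fm^3$. It remains to conjugate $s$ by $\exp(h/\nu)\in\cG'$.\qed

\subsection{Realization of relations}
Let $Y$ be a manifold of dimension $k\ge2$, and let $Y_0\subset Y$ be a connected $k$-dimensional submanifold with boundary. Assume that $\pi_1(Y_0)$ is free on generators $x_i$ which are dual to cooriented hypersurfaces $Z_i\subset Y_0$. Assume also that the $Z_i$ have closed collars $Z_i\times[0,1]$ which are disjoint and locally finite in $Y_0$.

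A {\em cap} is an embedded product of closed discs $D^2\times D^{k-2}\subset Y$ that meets $Y_0$ exactly in $\{\frac12\le|z|\le1\}\times D^{k-2}$. Its {\em word} is the class in $\pi_1(Y_0)$, up to conjugacy, of the loop $\{|z|=\frac34\}\times\{0\}$. Different caps may intersect.

\begin{prop}\label{prop:real}
Let $\rho:\pi_1(Y_0)\to\TS$ be a homomorphism. Suppose given countably many caps, whose words lie in $\ker\rho$ and each contain some generator exactly once. Then, for every $m\ge1$, there is a connected, locally closed coisotropic submanifold $C\subset T^*Y\times\bbR^{2m}$ of codimension $k$ with the following properties. The interior of $Y_0$ is a leaf of $C$, its holonomy is given by $\rho$, and the words of the caps are represented by vanishing loops.

If $Y=\bbR^k$ and the union of $Y_0$ and the caps is bounded, then $C$ can be taken bounded.
\end{prop}

\pf It suffices to treat $m=1$ and then multiply by a ball in $\bbR^{2m-2}$. Denote points of $T^*Y\times\bbR^2$ by $(w,\sigma,y)$. We construct an open set $\cU\subset Y\times\bbR^2$ and a form $H=\sum H_i(w,y)\,dw^i$ on it, with
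\begin{equation}\label{eq:flat}
\partial_iH_j-\partial_jH_i+\{H_i,H_j\}=0 .
\end{equation}
The functions $\sigma_i+H_i$ then Poisson commute. Their common zero set over $\cU$ is coisotropic, and its leaves are the horizontal leaves of the connection $d+\{H,\cdot\}$.

On $Y_0\times\bbR^2$, put $H=h_i(t,y)\,dt$ on the collar of $Z_i$, and $H=0$ elsewhere. Here $h_i$ vanishes near $t=0$ and $t=1$, and vanishes to second order at $y=0$. Equation \eqref{eq:flat} holds. The flow of $h_i$ fixes the origin and defines an element of $\TS$. By Borel's lemma we can choose $h_i$ so that the holonomy of $x_i$ is $\rho(x_i)$.

List the caps in a sequence in which each of them occurs infinitely often. We proceed by induction on $l$, choosing at the same time positive numbers $\epsilon_l$ that decrease to zero. Suppose that $\epsilon_l$ has been chosen. Let $R$ be the word of the $l$-th cap, and let $x_i$ occur in it exactly once.

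\smallskip
{\em Correction of the holonomy.} The holonomy germ of $R$ is infinitely tangent to the identity. It becomes the identity germ if the holonomy of $x_i$ is composed with a suitable symplectic germ $\psi$, also infinitely tangent to the identity. The isotopy $\psi(ty)/t$, reparametrized to be constant near its ends, shows that this is achieved by adding to $h_i$ a function $h'$ that vanishes to infinite order along $y=0$. Multiply $h'$ by a cutoff function $\chi(y/\epsilon)$, equal to $1$ near the origin. For small $\epsilon$ the product is supported in $|y|<\epsilon_l$ and has $C^l$ norm less than $2^{-l}$. Add this product to $h_i$.

\smallskip
{\em Extension over the cap.} Now the holonomy germ around the annular part of the cap is trivial. So parallel transport gives a smooth family $g_w$ of symplectic germs fixing the origin, parametrized by this annular part. The homotopy $g_w(ty)/t$ deforms the family to its linear part. The loop of linear parts is contractible in $SL_2(\bbR)$, because $\rho(R)=1$ in the universal cover. Hence $g_w$ extends smoothly to the whole cap.

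The Hamiltonians of this family, normalized to vanish at $y=0$, extend $H$ to a neighborhood of $(\text{cap})\times\{0\}$. The left side of \eqref{eq:flat} is independent of $y$ and vanishes at $y=0$, so \eqref{eq:flat} holds. Choose a small open disc $D_l$ close to the origin, whose closure does not contain the origin, and put
$$\cU_l=\{(w,g_w(y)):\ w\text{ in the interior of the cap},\ y\in D_l\}.$$
We can choose first $D_l$ and then $\epsilon_{l+1}<\epsilon_l/2$ so that $\epsilon_{l+1}<|y|<\epsilon_l$ on $\cU_l$. We keep the extension of $H$ only on $\cU_l$.

\smallskip
The functions $h_i$ converge in $C^\infty$, and their Taylor series along $y=0$ never change. Corrections made after step $l$ are supported in $|y|<\epsilon_{l+1}$, so they do not affect $\cU_l$. The sets $\cU_l$ are disjoint. We thus obtain a solution of \eqref{eq:flat} on the connected open set
$$\cU=(\operatorname{int}Y_0\times\bbR^2)\cup\bigcup_l\cU_l .$$
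The set $\operatorname{int}Y_0\times\{0\}$ is a leaf with holonomy $\rho$. For $y\in D_l$, the lift $(w,g_w(y))$ of the loop $|z|=\frac34$ bounds a disc in its leaf. When $l$ runs through the occurrences of a fixed cap, these lifts are integral curves of the final connection whose starting points tend to $y=0$. They therefore converge in $C^1$ to the corresponding loop in the central leaf, which is thus a vanishing loop.

For the last statement, note that $H$ vanishes at $y=0$. So we can also arrange that $|H|+|y|<1$ on each $\cU_l$. Replace $\cU$ by the connected component of the set $\{|H|+|y|<1\}$ that contains the central leaf. For each cap, this component contains all but finitely many of the discs just constructed.\qed

\subsection{Proof of Theorem \ref{thm:range}, statements 2) and 3)}
Put $m=n-k\ge1$.

Let $k\ge3$. Let $P$ be an open square from which a sequence of disjoint closed segments has been removed. We place these segments from left to right on the horizontal middle line, accumulating only at the right side. The group $\pi_1(P)$ is free on generators $x_1,x_2,\ldots$ dual to the vertical segments that run from their midpoints to the top of the square. Put
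$$Y=\bbR^k,\qquad Y_0=P\times(-1,0]\times(-1,1)^{k-3}.$$
With suitable orientations, every word $x_{i_1}\cdots x_{i_p}$ with $i_1<\dots<i_p$ is represented by a simple closed curve in $P$. This curve passes above the chosen segments and below the others, and returns along the bottom of the square. It bounds a dome in the half-space where the third coordinate is positive. Thickening the dome gives a cap with the given word. All these caps can be taken inside a fixed bounded set.

Let $\Gamma$ be the group of Proposition \ref{prop:nogo}. Choose a sequence $\gamma_1,\gamma_2,\ldots$ in which every element of $\Gamma$ occurs infinitely often, and put $\rho(x_i)=\gamma_i$. Take a cap for each increasing word of length two or three in $\ker\rho$. These words normally generate $\ker\rho$. Indeed, if $\gamma_i=\gamma_j$, choose $l>i,j$ with $\gamma_l=\gamma_i^{-1}$; the relations $x_ix_l=x_jx_l=1$ give $x_i=x_j$. The words of length three then give the multiplication table of $\Gamma$.

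Proposition \ref{prop:real} provides a bounded coisotropic submanifold $C\subset\bbR^{2n}$. Suppose that some deformation quantization of a neighborhood of $C$ has a nonzero module along $C$. Lemma \ref{lemma:hol} gives a lifting of $\rho$ that is trivial on the words of all the caps. It descends to a lifting of $\Gamma$, contrary to Proposition \ref{prop:nogo}.

Multiplying $\omega$ by a positive constant amounts to rescaling $\nu$. So every dilate of $C$ has the same property, and a small dilate fits into any Darboux ball. This proves statement 2).

Finally let $k=2$. Take $Y=\Sigma$, and let $Y_0$ be the complement of two open discs with disjoint closures. Slightly larger discs are caps. The group $\pi_1(Y_0)$ is free on generators $a_1,b_1,\ldots,a_4,b_4,e$, dual to disjoint arcs, in which the words of the two caps are $e$ and $[a_1,b_1]\cdots[a_4,b_4]\,e$. Each word contains $e$ exactly once. Define $\rho$ on the $a_i,b_i$ by Proposition \ref{prop:surface}, and put $\rho(e)=1$. Proposition \ref{prop:real} gives a submanifold $C\subset T^*\Sigma\times\bbR^{2n-4}$. By Lemma \ref{lemma:hol}, a nonzero module of Maslov type along $C$ would give a lifting $\pi_1(\Sigma)\to\cG'$. This contradicts Proposition \ref{prop:surface} and proves statement 3).\qed

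\end{document}
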